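\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\CV}{\mathrm{CanVol}}
\newcommand{\MV}{\mathrm{MinVol}_C}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{i\partial\bar{\partial}}

\begin{document}

\title{Chern scalar curvature, volumes and Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Xiong and Zhang proved that on a compact K\"ahler $n$-manifold $M$ with nef canonical bundle, the minimal volume and two minimal curvature integrals attached to the Chern scalar curvature all equal $\frac{(n\pi)^n}{n!}\mathrm{CanVol}(M)$. We give a proof in which no nonlinear equation is solved: it needs neither the K\"ahler-Ricci flow nor the Aubin-Yau theorem. Almost minimizing metrics are obtained by taking smoothed minima of volume forms, and their volume is controlled by a mean value inequality. The same proof covers blow-ups, with no gluing of model metrics. Combined with the volume formula of Boucksom and Popovici, it gives the equality on every compact complex manifold with pseudoeffective canonical bundle.
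\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How small can a compact manifold be if its curvature is kept under control? For sectional curvature this question leads to Gromov's minimal volume \cite{Gromov}. For scalar curvature, LeBrun \cite{LeBrun} answered it on complex surfaces of general type by means of Seiberg-Witten theory, and the answer is an algebro-geometric number. Chen, Xiong and Zhang \cite{CXZ} discovered that a formula of the same kind holds in all dimensions, once Riemannian metrics are replaced by Hermitian ones.

Let $M$ be a compact connected complex $n$-manifold. For a Hermitian metric $g$ with fundamental form $\omega$, write $Ric(\omega)$ for the Chern Ricci form, $S_C(g)$ for the Chern scalar curvature and $S_C^-(g)$ for $\max\{-S_C(g),0\}$. The invariants studied in \cite{CXZ} are
\[
\mathcal I_C(M)=\inf_g\int_M|S_C(g)|^ndV_g,\qquad
\mathcal I_C^-(M)=\inf_g\int_M|S_C^-(g)|^ndV_g,
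\]
\[
\MV(M)=\inf_{S_C(g)\ge-1}\vol_g(M),
\]
where $g$ runs over Hermitian metrics. They are to be compared with the canonical volume
\[
\CV(M)=\limsup_{m\to\infty}\frac{n!}{m^n}\dim\Gamma(M,mK_M).
\]
The lower bound holds without any hypothesis.

\begin{theorem}[cf. {\cite[Theorem 1.1]{CXZ}}]\label{th:lower}
Every Hermitian metric $g$ on $M$ satisfies
\begin{equation}\label{eq:lower}
\int_M|S_C^-(g)|^ndV_g\ge\frac{(n\pi)^n}{n!}\CV(M).
\end{equation}
In particular, $S_C(g)\ge-1$ implies $\vol_g(M)\ge\frac{(n\pi)^n}{n!}\CV(M)$. If such a metric attains this volume bound, then it is K\"ahler, $Ric(\omega)=-\omega/n$, and $K_M$ is ample.
\end{theorem}

The last assertion is slightly stronger than in \cite{CXZ}, where the K\"ahler property is assumed in order to reach this conclusion. Our purpose is to give a simple proof of the main theorem of that paper, which says that the bound is sharp.

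\begin{theorem}[{\cite[Theorem 1.4]{CXZ}}]\label{th:main}
Suppose that $M$ is K\"ahler and $K_M$ is nef. Then
\begin{equation}\label{eq:main}
\MV(M)=\mathcal I_C(M)=\mathcal I_C^-(M)=\frac{(n\pi)^n}{n!}\CV(M).
\end{equation}
\end{theorem}

The difficulty is to construct metrics of almost minimal volume. In \cite{CXZ} they come from the K\"ahler-Ricci flow. When $K_M$ is big, that proof also uses the convergence of the flow to the singular K\"ahler-Einstein metric, a uniform bound for the scalar curvature along the flow, and lower bounds for the Bergman kernel obtained from $L^2$ estimates; the remaining case is treated separately. A quicker route is implicit in the literature. The Aubin-Yau theorem \cite{Aubin,Yau} gives K\"ahler metrics with $Ric(\omega_\varepsilon)=-\omega_\varepsilon+\varepsilon\omega_0$, where $\omega_0$ is a fixed K\"ahler form, and their volume is cohomological. These metrics appear in Wu-Yau \cite{WY}, and Min-Zheng-Zhu \cite[Proposition 2.3]{MZZ} use them to bound the simplicial volume by $K_M^n$. Both routes leave the construction to the existence theory and a priori estimates for a complex Monge-Amp\`ere equation.

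We show that this theory is not needed. Since $\omega$ does not have to be closed, the curvature bound reduces to a differential \emph{inequality} for the volume form alone, and this inequality survives a smoothed minimum. So there is a decreasing sequence of such volume forms which cannot be lowered further. Comparison with solutions of $\Delta h=h$ on balls gives a mean value inequality for the limit, and this bounds its total mass. We never need to know that the limit is continuous or that it solves an equation, and we do not distinguish whether $K_M$ is big. Beyond basic facts on plurisubharmonic (psh) functions, the proof of Theorem \ref{th:main} quotes only linear elliptic theory, the Bedford-Taylor monotone convergence theorem and the formula $\CV(M)=K_M^n$ (see \S\,\ref{subsec:classical}).

A few more lines give the following result. For blow-ups at points with $K_M$ big and nef, it is \cite[Theorem 1.7]{CXZ}, proved there by gluing in the Burns-Simanca metric.

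\begin{theorem}\label{th:blowup}
Let $M$ be as in Theorem \ref{th:main} and let $\varpi:\widehat M\to M$ be a bimeromorphic holomorphic map from a compact complex manifold. Then \eqref{eq:main} holds for $\widehat M$.
\end{theorem}

Our construction works on any compact complex manifold. If one is willing to quote the deeper volume formula of Boucksom \cite{Boucksom} and Popovici \cite{Popovici}, which is used nowhere else in this paper, one obtains

\begin{theorem}\label{th:general}
For every compact complex $n$-manifold $M$,
\[
\MV(M)=\mathcal I_C^-(M)=\frac{(n\pi)^n}{n!}\CV(M).
\]
If $K_M$ is pseudoeffective, for instance if it is big, then all of \eqref{eq:main} holds.
\end{theorem}

\begin{remark}
It is conjectured in \cite{CXZ} that \eqref{eq:main} is always true, at least for big $K_M$. Theorem \ref{th:general} confirms the big case. Some hypothesis is necessary for $\mathcal I_C$: the Gauss-Bonnet theorem gives $\mathcal I_C(\mathbb P^1)>0=\CV(\mathbb P^1)$.
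\end{remark}

Several ingredients have precedents. Lower envelopes of weak supersolutions of Monge-Amp\`ere equations were studied by Guedj-Lu-Zeriahi \cite{GLZ}. The truncated determinant below is that of the viscosity theory of Eyssidieux-Guedj-Zeriahi \cite{EGZ}. Testing the determinant by linear operators goes back to Gaveau \cite{Gaveau}, and it is combined with convolution in \cite{EGZ,GLZ2}. Qin-Tian \cite[Lemma 4.1]{QT} study the positivity of $K_M$ starting from a common lower bound for the volume forms of Hermitian metrics with $Ric(\omega)\ge-\omega$. The counterpart of Theorem \ref{th:general} for Morse integrals is due to Demailly \cite{Demailly11} on projective manifolds; for K\"ahler manifolds see Tosatti \cite{Tosatti} and Liu-Ma-Marinescu-Qin \cite[Proposition 5.3]{LMMQ}, where Hahn-Banach separation is used. Our proof of \eqref{eq:lower} is that of \cite{CXZ} without the error terms, and Lemma \ref{lm:conformal} is a Hermitian version of the conformal change in \cite[\S\,6.2]{CXZ}. What we add is that Perron's method can be run entirely among \emph{smooth} volume forms of Hermitian metrics, so that it computes $\MV$.

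\section{Preliminaries}

\subsection{Weights and Chern scalar curvature}
In a holomorphic chart, let $dV_0$ be the Lebesgue measure, $Hf=(\partial^2f/\partial z_j\partial\bar z_k)$ the complex Hessian, and $\Delta f=\tr Hf$. Thus $(\ddb f)^n=2^nn!\det(Hf)\,dV_0$.

A \emph{weight} $\varphi$ consists of a $[-\infty,\infty)$-valued function in each chart, such that the form $e^\varphi dV_0$ does not depend on the chart. A change of chart adds a pluriharmonic function to $\varphi$, so one may speak of psh weights; these are understood to be $\not\equiv-\infty$. Two smooth weights differ by a function on $M$, and for a smooth weight $\ddb\varphi$ represents $2\pi c_1(K_M)$. The bundle $K_M$ is \emph{pseudoeffective} if a psh weight exists. On a K\"ahler manifold $(M,\omega_0)$ it is \emph{nef} if for each $\varepsilon>0$ some smooth weight satisfies $\ddb\varphi+\varepsilon\omega_0>0$. Nef implies pseudoeffective, by the $L^1$ compactness of normalized quasi-psh functions.

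The weight of a Hermitian metric $g=(g_{j\bar k})$, with $\omega=i\sum g_{j\bar k}dz_j\wedge d\bar z_k$, is $\varphi=\log\det g$, and
\begin{equation}\label{eq:conventions}
dV_g=e^\varphi dV_0,\qquad Ric(\omega)=-\ddb\varphi,\qquad S_C(g)=-\tr(g^{-1}H\varphi).
\end{equation}
This normalization of $dV_g$ is the one which gives the constant of \cite{CXZ}; using $\omega^n/n!$ instead would multiply all three invariants by $2^n$.

\subsection{The truncated determinant}
For a Hermitian matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$, put $D(A)=\prod\max\{\lambda_j,0\}$. So $D(A)=\det A$ if $A>0$, and $D(A)=0$ otherwise. The function $D$ is continuous and nondecreasing, and for a smooth weight $e^{-\varphi}D(H\varphi)$ does not depend on the chart. Since $\max\{\lambda,0\}\le e^{\lambda-1}$,
\begin{equation}\label{eq:trace}
D(A)\le e^{\tr A-n}.
\end{equation}
If $G_0>0$, then $t\mapsto D(A+tG_0)$ tends to $\infty$ and has positive derivative wherever it is positive. Hence, whenever $D(A)<b$, there is a unique $t>0$ such that
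\begin{equation}\label{eq:shift}
A+tG_0>0,\qquad\det(A+tG_0)=b,
\end{equation}
and $t$ depends smoothly on $(A,G_0,b)$ by the implicit function theorem.

\subsection{Classical results}\label{subsec:classical}
We shall use the following facts.
\begin{itemize}
\item[(A)] On a closed ball in $\mathbb C^n$, the equation $\Delta h=h$ has a unique smooth solution with given smooth boundary values \cite[Chapter 8]{GT}. On a compact Hermitian manifold, the operator $\Delta_gf=\tr(g^{-1}Hf)$ has Fredholm index zero, as it differs from a multiple of the Laplace-Beltrami operator by first order terms.
\item[(B)] Let $\beta$ be a K\"ahler form on $M$ and $w$ a bounded $\beta$-psh function. There is a positive measure $(\beta+\ddb w)^n$ of total mass $\int_M\beta^n$ with this property: if smooth $\beta$-psh functions $w_j$ decrease to $w$ on an open set, then $(\beta+\ddb w_j)^n$ converges weakly to it there \cite{BT}.
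\item[(C)] If $M$ is K\"ahler and $K_M$ is nef, then $\CV(M)=K_M^n:=\int_Mc_1(K_M)^n$ \cite[\S\,6B]{DemaillyBook}.
\end{itemize}

\section{The lower envelope of admissible weights}

In this section $M$ is any compact connected complex $n$-manifold. Call a smooth weight $\varphi$ \emph{admissible} if
\[
D(H\varphi)<e^\varphi
\]
everywhere. Any smooth weight on $M$ becomes admissible after adding a large constant.

\begin{lemma}\label{lm:metric}
If $\varphi$ is admissible on $M$, then $\MV(M)\le n^n\int_Me^\varphi dV_0$.
\end{lemma}

\begin{proof}
Fix a Hermitian form $\omega_0$. By \eqref{eq:shift} there is a unique smooth function $t>0$ on $M$ such that $\omega=\ddb\varphi+t\omega_0$ defines a Hermitian metric $g$ with weight $\varphi$. Then $Ric(\omega)=-\omega+t\omega_0>-\omega$. Hence $S_C(g)>-n$, that is, $S_C(ng)>-1$.
\end{proof}

Admissibility is not a convex condition, so it may be lost when one interpolates between two weights. However, if the weights cross transversally, then rounding off the corner of their minimum creates a negative eigenvalue of the Hessian, and $D$ vanishes.

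\begin{lemma}\label{lm:min}
Let $X$ be either $M$ or a closed coordinate ball. Let $\varphi$ be admissible on $M$ and $\psi$ admissible on $X$, with $\psi>\varphi$ on $\partial X$. Then some admissible weight on $M$ is at most $\min\{\varphi,\psi\}$ on $X$.
\end{lemma}

\begin{proof}
As $X$ is compact, the hypotheses persist when a small positive constant is subtracted from $\psi$. By Sard's theorem we may therefore assume that $0$ is a regular value of $f=\psi-\varphi$. Mollifying $\min\{s,0\}$, we get a smooth function $\chi(s)\le\min\{s,0\}$, with equality for $|s|\ge1$, such that $\chi''<0$ on $(-1,1)$. Set
\[
\varphi_N=\varphi+\chi(Nf)/N\ \text{ on }X,\qquad\varphi_N=\varphi\ \text{ on }M\setminus X.
\]
For large integers $N$ this is a smooth weight, and on $X$ we have $\varphi_N\le\min\{\varphi,\psi\}$ and
\begin{equation}\label{eq:hessian}
H\varphi_N=L_N+N\chi''(Nf)\,\bigl(f_{z_j}\overline{f_{z_k}}\bigr)\le L_N,\qquad
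L_N:=H\varphi+\chi'(Nf)\,Hf.
\end{equation}

Suppose that for infinitely many $N$ the weight $\varphi_N$ fails to be admissible at some point $x_N$. Then $x_N\in X$ and $s_N:=Nf(x_N)\in[-1,1]$, because near any other point $\varphi_N$ equals $\varphi$ or $\psi$. Along a subsequence, $x_N\to x$ and $s_N\to s$. We have $f(x)=0$, so $\partial f(x)\ne0$. In a chart around $x$, the matrices $H\varphi_N(x_N)$ are positive and $L_N(x_N)$ are bounded, so \eqref{eq:hessian} shows that $N\chi''(s_N)$ is bounded. Thus $\chi''(s)=0$, whence $s=\pm1$ and $\chi'(s)\in\{0,1\}$. Consequently $L_N(x_N)$ tends to $H\varphi(x)$ or to $H\psi(x)$, while
\[
D(L_N(x_N))\ge D(H\varphi_N(x_N))\ge e^{\varphi_N(x_N)}\longrightarrow e^{\varphi(x)}=e^{\psi(x)}.
\]
This contradicts the admissibility of $\varphi$ or of $\psi$.
\end{proof}

In a chart, we write $u_\delta$ for the convolution of $u$ with a standard radial mollifier of radius $\delta$. If $u$ is psh, then $u_\delta$ is psh and decreases to $u$ as $\delta\downarrow0$.

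\begin{proposition}\label{prop:envelope}
If $\MV(M)>0$, then there is a psh weight $u$ such that
\begin{equation}\label{eq:mass}
\MV(M)\le n^n\int_Me^udV_0
\end{equation}
and, in every chart and for every $\delta>0$,
\begin{equation}\label{eq:sub}
\det Hu_\delta\ge e^{u_\delta}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: The envelope.}
Let $u$ be the pointwise infimum of all admissible weights on $M$. By Lindel\"of's theorem, applied to their strict epigraphs, $u$ is the infimum of countably many of them. Lemma \ref{lm:min} with $X=M$ then gives admissible weights $\varphi_j\downarrow u$. Now \eqref{eq:mass} follows from Lemma \ref{lm:metric} and dominated convergence. In particular $u\not\equiv-\infty$.

\medskip
\noindent\textbf{Step 2: A mean value inequality.}
Fix a chart. Let $\sigma_rf(x)$ be the mean of $f$ over the boundary of a closed ball $X=\overline{B(x,r)}$, and let $a(r)$ be the mean of $e^{2\mathrm{Re}\,z_1}$ over $\{|z|=r\}\subset\mathbb C^n$. If $\Delta h=h$ on $X$, then
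\[
\sigma_rh(x)=a(r)h(x).
\]
Indeed, averaging over unitary rotations shows that $z\mapsto\sigma_{|z|}h(x)$ and $z\mapsto a(|z|)$ are radial solutions of the same equation. They are proportional by the uniqueness in (A), and $a(0)=1$.

Take the solution $h$ with boundary values $\varphi_j+n$. For $\varepsilon>0$, the function $\psi=h-n+\varepsilon$ exceeds $\varphi_j$ on $\partial X$. It defines an admissible weight on $X$, since $D(H\psi)\le e^{\Delta h-n}<e^\psi$ by \eqref{eq:trace}. Lemma \ref{lm:min} gives $u(x)\le\psi(x)$. Letting $\varepsilon\to0$, we obtain $a(r)(u(x)+n)\le a(r)h(x)=\sigma_r(\varphi_j+n)(x)$, and as $j\to\infty$,
\begin{equation}\label{eq:mean}
a(r)\,(u(x)+n)\le\sigma_r(u+n)(x).
\end{equation}
Since $u$ is locally bounded above, integration in $r$ shows that $u$ is integrable on $X$ whenever $u(x)>-\infty$. As for subharmonic functions, the connectedness of $M$ now implies $u\in L^1_{\rm loc}$.

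\medskip
\noindent\textbf{Step 3: From the Laplacian to the determinant.}
Convolution shows that $u_\delta$ also satisfies \eqref{eq:mean}. For smooth $f$ we have $\sigma_rf=f+r^2\Delta f/n+o(r^2)$, and in particular $a(r)=1+r^2/n+o(r^2)$. Hence $\Delta u_\delta\ge u_\delta+n$. Letting $\delta\to0$, we get $\Delta u\ge u+n$ in the sense of distributions, in \emph{every} chart.

Given a constant matrix $G>0$, apply this after a linear change of coordinates which turns $G$ into the identity. The weight becomes $u-\log\det G$, so in the original chart
\[
\tr(G^{-1}Hu)\ge u-\log\det G+n.
\]
By convolution the same inequality holds pointwise for $u_\delta$. If $D(Hu_\delta)<e^{u_\delta}$ at some point, then \eqref{eq:shift} provides $G=Hu_\delta+tI>0$ with $t>0$ and $\det G=e^{u_\delta}$ at that point. There the inequality reads $n-t\tr G^{-1}\ge n$, which is absurd. Thus $Hu_\delta>0$ and \eqref{eq:sub} holds. It follows that $u$ agrees almost everywhere with a psh weight, by which we replace it. This affects neither \eqref{eq:mass} nor \eqref{eq:sub}.
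\end{proof}

\section{Proof of Theorem \ref{th:lower}}

Let $\varphi$ be the weight of $g$. We first recall the mean value proof (cf. Berman \cite{Berman}) of Demailly's inequality \cite{Demailly85}
\begin{equation}\label{eq:morse}
\CV(M)\le\frac{n!}{\pi^n}\int_MD(H\varphi)\,dV_0.
\end{equation}
For $s\in\Gamma(M,mK_M)$ with local coefficient $f$, put $|s|^2=|f|^2e^{-m\varphi}$ and $\|s\|^2=\int_M|s|^2dV_g$. The Bergman function $B_m(x)=\sup_{\|s\|\le1}|s(x)|^2$ equals $\sum|s_j(x)|^2$ for an orthonormal basis $\{s_j\}$, so $\int_MB_mdV_g=\dim\Gamma(M,mK_M)$.

In a chart, write $\varphi(x+z)=2\mathrm{Re}\,p(z)+Q(z)+O(|z|^3)$, where $p$ is a holomorphic polynomial and $Q$ is the Hermitian form with matrix $H\varphi(x)$. Fix $R>0$. Since $Q$ is constant on each circle $\{e^{i\theta}z\}$, the sub-mean value inequality on these circles gives, as $m\to\infty$,
\begin{align*}
\|s\|^2&\ge(1-o(1))\,e^{\varphi(x)}\int_{|z|<R/\sqrt m}\bigl|f(x+z)e^{-mp(z)}\bigr|^2e^{-mQ(z)}dV_0\\
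&\ge(1-o(1))\,e^{\varphi(x)}\,\frac{|s(x)|^2}{m^n}\int_{|z|<R}e^{-Q}dV_0.
\end{align*}
Here $o(1)$ is independent of $s$ and locally uniform in $x$, so $m^{-n}B_m$ is uniformly bounded on $M$. As $R\to\infty$, the last integral tends to $\pi^n/D(H\varphi(x))\in(0,\infty]$. Thus $\limsup m^{-n}B_m\le\pi^{-n}e^{-\varphi}D(H\varphi)$, and Fatou's lemma yields \eqref{eq:morse}.

The arithmetic-geometric mean inequality for the eigenvalues of $g^{-1}H\varphi$ gives
\[
n^ne^{-\varphi}D(H\varphi)\le|S_C^-(g)|^n,
\]
and \eqref{eq:lower} follows. If $S_C(g)\ge-1$, then the right side is at most $1$, which gives the volume bound. If this bound is attained, then by \eqref{eq:morse} and continuity both sides are identically $1$. All eigenvalues of $g^{-1}H\varphi$ then equal $1/n$, that is, $\omega=n\,\ddb\varphi=-nRic(\omega)$. So $\omega$ is closed, and $K_M$ is positive, hence ample by Kodaira's theorem. \qed

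\section{Proof of Theorem \ref{th:main}}

We first bound the mass of the envelope. The set $Z$ in the next lemma is needed only for Theorem \ref{th:blowup}.

\begin{lemma}\label{lm:mass}
Suppose that $M$ is K\"ahler and $K_M$ is nef. Let $Z\subset M$ be a closed set of measure zero, and let $u$ be a psh weight on $M$ which satisfies \eqref{eq:sub} in every chart of $M\setminus Z$. Then
\[
\int_Me^udV_0\le\frac{\pi^n}{n!}\CV(M).
\]
\end{lemma}

\begin{proof}
Fix a K\"ahler form $\omega_0$ and $\varepsilon>0$. Choose a smooth weight $\varphi$ with $\beta:=\ddb\varphi+\varepsilon\omega_0>0$. After adding a constant to $\varphi$, we have $u<\varphi$. For $N\ge1$, consider the bounded function $w=Ne^{(u-\varphi)/N}$ on $M$. Locally it is the decreasing limit of the smooth functions $Nb_\delta$, where $b_\delta:=e^{(u_\delta-\varphi)/N}$, and $b_\delta\le1$ on compact subsets of the chart for small $\delta$. By the convexity of the exponential,
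\[
\beta+\ddb(Nb_\delta)\ge b_\delta\bigl(\beta+\ddb(u_\delta-\varphi)\bigr)\ge b_\delta\,\ddb u_\delta\ge0.
\]
Hence $w$ is $\beta$-psh. Take $n$-th powers, use \eqref{eq:sub} and $u_\delta\ge u$, and let $\delta\downarrow0$. By (B) we obtain
\[
(\beta+\ddb w)^n\ge2^nn!\,e^{n(u-\varphi)/N}e^udV_0\qquad\text{on }M\setminus Z.
\]
Integrating and letting $N\to\infty$ gives $2^nn!\int_Me^udV_0\le\int_M\beta^n$. As $\varepsilon\to0$, the right side tends to $(2\pi)^nK_M^n$, which is $(2\pi)^n\CV(M)$ by (C).
\end{proof}

\begin{lemma}\label{lm:conformal}
If $M$ is a compact complex manifold with $K_M$ pseudoeffective, then $\mathcal I_C(M)\le\MV(M)$.
\end{lemma}

\begin{proof}
Let $S_C(g)\ge-1$. By the maximum principle, the kernel of $\Delta_g$ consists of the constants, and its image does not contain $1$. Since the index is zero, $S_C(g)=\Delta_gf+c$ for some smooth real function $f$ and some constant $c$. Evaluating at a maximum point of $f$, we find $c\ge-1$. By \eqref{eq:conventions}, the metric $g'=e^{f/n}g$ satisfies
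\[
S_C(g')=ce^{-f/n},\qquad\int_M|S_C(g')|^ndV_{g'}=|c|^n\vol_g(M).
\]
It remains to see that $c\le0$. Let $\varphi'$ be the weight of $g'$ and $v$ a psh weight. At a maximum point $x$ of $v-\varphi'$, the sub-mean value inequality for $v$ on small circles centred at $x$ passes to $\varphi'$. Hence $H\varphi'(x)\ge0$, so $S_C(g')(x)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:lower} and Lemma \ref{lm:conformal},
\begin{equation}\label{eq:chain}
\frac{(n\pi)^n}{n!}\CV(M)\le\mathcal I_C^-(M)\le\mathcal I_C(M)\le\MV(M).
\end{equation}
If $\MV(M)=0$, we are done. Otherwise Proposition \ref{prop:envelope} and Lemma \ref{lm:mass}, with $Z=\emptyset$, give
\[
\MV(M)\le n^n\int_Me^udV_0\le\frac{(n\pi)^n}{n!}\CV(M).\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{th:blowup} and Theorem \ref{th:general}}

\subsection{Proof of Theorem \ref{th:blowup}}
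The map $\varpi$ is biholomorphic over $M\setminus Z$, where $Z$ is analytic of codimension at least $2$. Thus $\CV(\widehat M)=\CV(M)$ by Hartogs' theorem. A psh weight $v$ on $M$ gives the psh weight $v\circ\varpi+\log|\det d\varpi|^2$ on $\widehat M$, so \eqref{eq:chain} holds for $\widehat M$.

We may assume $\MV(\widehat M)>0$. Let $u$ be the weight on $\widehat M$ given by Proposition \ref{prop:envelope}, and regard it as a weight on $M\setminus Z$. Psh functions extend across analytic sets of codimension at least $2$ \cite{GR}, so Lemma \ref{lm:mass} applies. Since $\varpi^{-1}(Z)$ has measure zero,
\[
\MV(\widehat M)\le n^n\int_{M\setminus Z}e^udV_0\le\frac{(n\pi)^n}{n!}\CV(\widehat M),
\]
as required. \qed

\subsection{Proof of Theorem \ref{th:general}}
We use the following result, due to Boucksom \cite{Boucksom} for K\"ahler manifolds and to Popovici \cite{Popovici} in general. If $L$ is a pseudoeffective line bundle on a compact complex $n$-manifold $M$, then
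\[
\limsup_{m\to\infty}\frac{n!}{m^n}\dim\Gamma(M,mL)=\sup_T\int_MT_{ac}^n,
\]
where $T$ runs over the positive curvature currents in $c_1(L)$ and $T_{ac}$ is the absolutely continuous part of $T$.

Since $\mathcal I_C^-(M)\le\MV(M)$ by definition, Theorem \ref{th:lower} and Lemma \ref{lm:conformal} reduce both assertions to the upper bound for $\MV(M)$, which we may assume to be positive. Take $u$ from Proposition \ref{prop:envelope} and put $T=\frac1{2\pi}\ddb u$. By Lebesgue's differentiation theorem, $Hu_\delta\to(Hu)_{ac}$ almost everywhere. So \eqref{eq:sub} gives $\det(Hu)_{ac}\ge e^u$ almost everywhere, and
\[
\CV(M)\ge\int_MT_{ac}^n\ge\frac{n!}{\pi^n}\int_Me^udV_0\ge\frac{n!}{(n\pi)^n}\MV(M)
\]
by \eqref{eq:mass}. \qed

\end{document}
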